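\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{example}[definition]{Example}

\def\tr{\mathrel|\joinrel\equiv}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\noindent{\Large From Designated Values to Conditionals: A Direct Proof}\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Which many-valued consequence relations have a conditional that obeys Gentzen's rules in both directions? For intersective mixed consequence relations, Chemla and Egr\'e answered with four conditions on the sets of designated values. Their proof goes through separate existence results for disjunction, conjunction and negation. We give a short, self-contained proof of the same theorem that needs none of those results. Two of the conditions together say that exchanging premise sets with conclusion sets reverses inclusion. Once this is seen, the truth-table of a conditional can be read off the conditions, and conversely the conditions can be read off a single iterated conditional. The argument extends to infinitely many truth values. As an application, we obtain by hand the list of the eighteen 4-valued relations that have a conditional, first found by computer.
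\end{abstract}

\noindent{\small{\bf Keywords:} many-valued logic; mixed consequence; conditionals; deduction theorem; sequent calculus; designated values}

\section{Introduction: when does a conditional exist?}

The material conditional of 2-valued logic can always be traded for its two components, whether it occurs among the premises of an argument or among the conclusions. With more truth values, there may be no connective that behaves in this way. In 3-valued logic, for example, there is one if validity is the preservation of truth, and there is one if validity is the preservation of non-falsity, but there is none if both must be preserved. What accounts for the difference?

\citet{ce} call such a connective a \emph{G-conditional}, after \citet{gentzen}. They study its existence for intersections of \emph{mixed} consequence relations, in which premises and conclusions may be held to different standards (see \citealp{cobreros,ces}). Their main result, Theorem~7.9, says that a G-conditional exists exactly when four conditions hold, named DC1, DC2, N1 and N2. To prove it, they first translate arbitrary regular sequent rules into constraints on truth-functions (their 3.10--3.12), and reduce the conditional to other connectives (3.8). They then characterize the relations that have a disjunction (7.2), a conjunction (7.4), and both (7.6), and find necessary conditions for a negation (7.8). Finally, they build a negation from conjunctions and disjunctions, and a conditional from that negation. We know of no other proof. The later work of \citet{dare} returns to Gentzen-regular connectives, but for three values only.

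Here we prove the theorem by working with the conditional alone. Each set of designated values has a partner, the set that faces it across the turnstile, and N1 and N2 turn out to be two halves of one statement: passing to partners reverses inclusion. It follows that the family of sets to which $a\to b$ ought to belong is closed upward, and DC2 then provides a value for $a\to b$ at once. In the other direction, all four conditions come from the term $a_1\to(\cdots\to(a_n\to 0))$.

Several ingredients are borrowed. Our only preliminary result, Fact~\ref{fact:table}, is the conditional case of Chemla and Egr\'e's Corollary~3.12; we prove it in full, using their choice of test sequent. Our necessity argument compresses theirs. In particular, their witness for DC2 is a disjunction of conjunctions, and ours is its familiar rewriting by two layers of the stroke ``not all'' (cf.\ \citealp{sheffer}). Order-reversing involutions are a standard way to treat De Morgan negation (\citealp{bbr,routley}), and the use of upward closed families goes back to \citet{birkhoff}. For the link between invertible sequent rules and De Morgan negation, see \citet{pynko} and \citet{prenosil}. No result from these works is assumed below.

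Section~\ref{sec:consequence} fixes the framework, and Section~\ref{sec:conditionals} expresses Gentzen's two rules as one equivalence. Section~\ref{sec:main} states and proves the characterization. Section~\ref{sec:applications} applies it to particular consequence relations.

\section{Consequence relations}\label{sec:consequence}

\subsection{Languages and truth values}

The setting is that of \citet{ce}. Let $\V$ be a finite set of truth values, with two distinguished members $1$ and $0$. We consider a sentential language in which each connective has a fixed truth-function, written with the same symbol, together with a non-empty set of valuations that respect those truth-functions. We keep Chemla and Egr\'e's standing assumption of \emph{constant expressiveness}: for each $a\in\V$, some formula $\overline a$ takes the value $a$ under every valuation. This covers their maximally expressive languages as well. The letters $\Gamma,\Delta$ range over sets of formulae, and $\gamma,\delta$ over subsets of $\V$.

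\subsection{Intersective mixed relations}

\begin{definition}[Mixed and intersective mixed relations]
A \emph{set of designated values} is a subset of $\V$ that contains $1$ and omits $0$. Two such sets determine a \emph{mixed} relation:
\[
\gamma\tr_{\D_p,\D_c}\delta\quad\text{iff}\quad\gamma\not\subseteq\D_p\ \text{ or }\ \delta\cap\D_c\neq\emptyset.
\]
A relation $\tr$ is \emph{intersective mixed} if it is the intersection of finitely many mixed relations $\tr_{\D_p^i,\D_c^i}$ ($1\leq i\leq K$). These form a \emph{representation} of $\tr$, called \emph{minimal} if $K$ is as small as possible.
\end{definition}

\begin{definition}[Validity, countermodels]
We write $\Gamma\vdash\Delta$ if $v(\Gamma)\tr v(\Delta)$ for all valuations $v$. Given a representation, $\Gamma\nvdash\Delta$ thus means that the sequent has a \emph{countermodel}: a pair $(v,i)$ such that $v(\Gamma)\subseteq\D_p^i$ and $v(\Delta)\cap\D_c^i=\emptyset$.
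\end{definition}

We will use just one property of minimal representations:
\begin{equation}\tag{M}\label{M}
\text{if }\ \D_p^i\subseteq\D_p^j\ \text{ and }\ \D_c^j\subseteq\D_c^i,\ \text{ then }\ i=j.
\end{equation}
Indeed, under these inclusions the $j$th mixed relation fails wherever the $i$th does, so the $i$th could be deleted if $i\neq j$.

The following notation lets us treat premise sets and conclusion sets together.

\begin{definition}[Positions, partners]
The \emph{positions} of a representation are the $2K$ pairs $(i,p)$ and $(i,c)$, with associated sets $\D_{(i,p)}=\D_p^i$ and $\D_{(i,c)}=\D_c^i$. The \emph{partner} $s^*$ of a position $s$ is obtained by exchanging $p$ and $c$, so that $s^{**}=s$. The letters $s,t$ range over positions.
\end{definition}

\section{Gentzen's rules for the conditional}\label{sec:conditionals}

\begin{definition}[G-conditional]
A truth-functional connective $\to$ is a \emph{G-conditional} if, for all $\Gamma,\Delta,A,B$:
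\begin{itemize}
\item $\Gamma\vdash A\to B,\Delta$ \ iff \ $\Gamma,A\vdash B,\Delta$;
\item $\Gamma,A\to B\vdash\Delta$ \ iff \ ($\Gamma\vdash A,\Delta$ and $\Gamma,B\vdash\Delta$).
\end{itemize}
The relation $\tr$ \emph{admits} a G-conditional if some binary truth-function yields one, the connective being added to the language if necessary.
\end{definition}

\begin{fact}\label{fact:table}
Fix a minimal representation. Then $\to$ is a G-conditional iff, for all values $a,b$ and all positions $s$:
\begin{equation}\label{table}
(a\to b)\in\D_s\quad\text{iff}\quad a\notin\D_{s^*}\ \text{ or }\ b\in\D_s.
\end{equation}
\end{fact}

\begin{proof}
Write the two rules in terms of invalidity, and place next to them the cases $s=(i,c)$ and $s=(i,p)$ of \eqref{table}:
{\small
\[
\begin{array}{l@{\quad}|@{\quad}l}
\Gamma\nvdash A\to B,\Delta\ \text{ iff }\ \Gamma,A\nvdash B,\Delta
&(a\to b)\notin\D_c^i\ \text{ iff }\ a\in\D_p^i\text{ and }b\notin\D_c^i\\[1ex]
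\Gamma,A\to B\nvdash\Delta\ \text{ iff }\ \Gamma\nvdash A,\Delta\text{ or }\Gamma,B\nvdash\Delta
&(a\to b)\in\D_p^i\ \text{ iff }\ a\notin\D_c^i\text{ or }b\in\D_p^i
\end{array}
\]}%
Suppose the right column holds, and apply it with $a=v(A)$ and $b=v(B)$. In each rule, $(v,i)$ is then a countermodel to the sequent before ``iff'' exactly when it is a countermodel to a sequent after it. So the rules hold.

Conversely, suppose the rules hold, and fix $i$. Take $\Gamma=\{\overline x:x\in\D_p^i\}$ and $\Delta=\{\overline x:x\notin\D_c^i\}$. A pair $(v,j)$ is a countermodel to $\Gamma\vdash\Delta$ iff $\D_p^i\subseteq\D_p^j$ and $\D_c^j\subseteq\D_c^i$, which by \eqref{M} means $j=i$. So when formulae of constant value are added to this sequent, it stays invalid iff the new premises have their values in $\D_p^i$ and the new conclusions have their values outside $\D_c^i$. For $A=\overline a$ and $B=\overline b$, the left column therefore becomes the right column.
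\end{proof}

\section{Characterization of the relations admitting a G-conditional}\label{sec:main}

\subsection{The four conditions}

\begin{definition}[Chemla and Egr\'e's conditions]
For a given representation, consider the following statements, in which inclusion allows equality.
\begin{description}
\item[DC1:] Each $\D_s$ has a member that lies in no other set of designated values of the representation, or else is included in another such set.
\item[DC2:] For each non-empty set $T$ of positions, there is a value $x$ such that, for all $t$:
\[
x\in\D_t\quad\text{iff}\quad\D_s\subseteq\D_t\text{ for some }s\in T.
\]
\item[N1:] If $\D_p^i\subseteq\D_p^j$ or $\D_c^i\subseteq\D_c^j$, then $i=j$.
\item[N2:] If $\D_p^i\subseteq\D_c^j$ then $\D_p^j\subseteq\D_c^i$, and if $\D_c^j\subseteq\D_p^i$ then $\D_c^i\subseteq\D_p^j$.
\end{description}
\end{definition}

\subsection{The theorem}

\begin{theorem}[\citealp{ce}, Theorem 7.9]\label{th:main}
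An intersective mixed relation admits a G-conditional iff DC1, DC2, N1 and N2 hold in each of its minimal representations.
\end{theorem}

\begin{proof}
Minimal representations exist, so it is enough to prove the equivalence for an arbitrary one. DC1 follows from DC2 with $T=\{s\}$. Moreover, N1 and N2 together amount to \emph{reversal}:
\begin{equation}\tag{R}\label{R}
\text{if }\ \D_s\subseteq\D_t,\ \text{ then }\ \D_{t^*}\subseteq\D_{s^*}.
\end{equation}
Indeed, for a premise position and a conclusion position, in either order, \eqref{R} is N2. For two positions of the same kind, by \eqref{M} the two inclusions hold together just when $s=t$, so \eqref{R} is N1. It remains to show that a G-conditional exists iff \eqref{R} and DC2 hold.

\begin{description}
\item[From the conditions to a conditional.] Given values $a,b$, let
\[
T=\{s: a\notin\D_{s^*}\text{ or }b\in\D_s\}.
\]
If $s\in T$ and $\D_s\subseteq\D_t$, then $t\in T$, since $\D_{t^*}\subseteq\D_{s^*}$ by \eqref{R}. So the value that DC2 provides for $T$ lies in $\D_t$ exactly when $t\in T$. Define $a\to b$ to be that value, or $0$ if $T$ is empty. Then \eqref{table} holds, and $\to$ is a G-conditional by Fact~\ref{fact:table}.

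\item[From a conditional to the conditions.] For a set of values $\gamma=\{a_1,\dots,a_n\}$, listed in any order, let $\nu(\gamma)=a_1\to(a_2\to\cdots(a_n\to0)\cdots)$. Applying \eqref{table} $n$ times, and using $0\notin\D_t$, we get for every $t$:
\begin{equation}\label{nand}
\nu(\gamma)\in\D_t\quad\text{iff}\quad\gamma\not\subseteq\D_{t^*}.
\end{equation}
For \eqref{R}, let $\D_s\subseteq\D_t$. By \eqref{nand}, $\nu(\D_{t^*})$ is outside $\D_t$, hence outside $\D_s$. By \eqref{nand} again, $\D_{t^*}\subseteq\D_{s^*}$.

For DC2, take $x=\nu(\{\nu(\D_s):s\in T\})$. Two uses of \eqref{nand} give:
\[
x\in\D_t\quad\text{iff}\quad\exists s\in T:\nu(\D_s)\notin\D_{t^*}\quad\text{iff}\quad\exists s\in T:\D_s\subseteq\D_t.\qedhere
\]
\end{description}
\end{proof}

\begin{example}[Strict-tolerant consequence]
Let $\V=\{1,\frac12,0\}$, with the single pair $\D_p=\{1\}$ and $\D_c=\{1,\frac12\}$. For $a=\frac12$ and $b=0$, the set $T$ contains only the conclusion position. Hence $\frac12\to0$ must lie in $\D_c\setminus\D_p$, and so equals $\frac12$, as in the Strong Kleene table.
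\end{example}

\begin{corollary}
Theorem~\ref{th:main} also holds for infinite $\V$, representations still being finite.
\end{corollary}

\begin{proof}
Finiteness of $\V$ was used only to apply $\nu$ to the sets $\D_s$. Choose a finite $\gamma_s\subseteq\D_s$ that meets every non-empty difference $\D_s\setminus\D_t$. Then $\gamma_s\subseteq\D_t$ iff $\D_s\subseteq\D_t$, so \eqref{nand} remains true if we set $\nu(\D_s)=\nu(\gamma_s)$.
\end{proof}

\section{Mixed, order-theoretic and four-valued relations}\label{sec:applications}

Chemla and Egr\'e settle the existence of a conditional for several families of relations by separate arguments, one of them a computer search (see their Theorems 6.1, 6.7 and 5.1). We show here, for finite $\V$, how those answers follow from the characterization. We first need a way to recognize minimal representations.

\begin{fact}\label{fact:unique}
An intersective mixed relation has exactly one representation satisfying \eqref{M}, up to the order of its members. This is therefore its only minimal representation.
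\end{fact}

\begin{proof}
The relation fails at $(\gamma,\delta)$ iff this pair is included, componentwise, in one of the pairs $(\D_p^i,\V\setminus\D_c^i)$. Condition \eqref{M} says that the latter are pairwise incomparable. They are then exactly the maximal pairs at which the relation fails, and so are determined by the relation.
\end{proof}

\begin{corollary}\label{cor:mixed}
All mixed relations admit a G-conditional.
\end{corollary}

\begin{proof}
With $K=1$, N1 and N2 are trivial. For DC2, if $T=\{s\}$ and $\D_s\not\subseteq\D_{s^*}$, take $x\in\D_s\setminus\D_{s^*}$. In the other cases take $x=1$.
\end{proof}

Given a partial order on $\V$ with least element $0$ and greatest element $1$, the \emph{order-theoretic} relation holds between $\gamma$ and $\delta$ when $0\in\gamma$, or $1\in\delta$, or $x\leq y$ for some $x\in\gamma$ and $y\in\delta$.

\begin{corollary}
With three or more values, no order-theoretic relation admits a G-conditional.
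\end{corollary}

\begin{proof}
The relation fails at $(\gamma,\delta)$ iff the upward closure of $\gamma\cup\{1\}$ is disjoint from $\delta\cup\{0\}$. It is thus represented by the relations $\tr_{\D,\D}$, for $\D$ an upward closed set of designated values. This representation satisfies \eqref{M}, so it is minimal. It violates N1, because $\{1\}\subsetneq\V\setminus\{0\}$.
\end{proof}

\begin{corollary}
With three values, only the mixed relations admit a G-conditional. With four values $1,\#_1,\#_2,0$, exactly 18 intersective mixed relations do. Writing $E=\{1,\#_1\}$ and $F=\{1,\#_2\}$, they are the 16 mixed relations together with
\[
{\tr_{E,E}}\cap{\tr_{F,F}}\qquad\text{and}\qquad{\tr_{E,F}}\cap{\tr_{F,E}}.
\]
\end{corollary}

\begin{proof}
Corollary~\ref{cor:mixed} covers $K=1$. If $K\geq2$, N1 requires $K$ pairwise incomparable premise sets, and as many conclusion sets. With three values, no two sets of designated values are incomparable. With four values, only $E$ and $F$ are, which leaves the two relations displayed. In both, every inclusion $\D_s\subseteq\D_t$ is an equality and $\D_s$ determines $\D_{s^*}$, so \eqref{R} holds. DC2 is witnessed by $\#_1$, $\#_2$ or $1$, according as the positions in $T$ carry only $E$, only $F$, or both. The $4\times4+2$ relations are distinct by Fact~\ref{fact:unique}.
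\end{proof}

\section{Conclusions and open issues}

A G-conditional exists just when two things are true of the minimal representation: passing to partners reverses inclusion, and every upward closed family of its sets consists of exactly those that contain some one truth value. Both directions follow directly from equivalence \eqref{table}. The proof also shows where the assumptions of the framework are used, which leaves two questions.

\begin{itemize}
\item What replaces the theorem when constants are missing? This question, raised by Chemla and Egr\'e, concerns only the second half of the proof of Fact~\ref{fact:table}. The assumption cannot simply be dropped. The relation ${\tr_{E,\{1\}}}\cap{\tr_{F,\{1\}}}$ violates N1. Yet if the only connective is a binary one with constant value $\#_1$, then assigning $\#_1$ to all atoms invalidates every sequent, and both rules hold trivially.
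\item What happens for intersections of infinitely many mixed relations over an infinite $\V$? A representation satisfying \eqref{M} need no longer exist, and our witness for DC2 is defined only for finite sets $T$.
\end{itemize}

\end{document}
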